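\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\def\diam{\operatorname{diam}}
\def\dist{\operatorname{dist}}
\def\Crit{\operatorname{Crit}}
\def\area{\operatorname{area}}
\def\C{{\mathbb C}}
\def\D{{\mathbb D}}
\def\R{{\mathbb R}}
\def\sph{\hat{\mathbb C}}
\def\Att{{\mathcal A}}
\def\BB{{\mathcal B}}
\def\CE{{\mathcal{CE}}}
\def\NN{{\mathcal N}}
\def\RR{{\mathcal R}}
\def\WW{{\mathcal W}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\vep{\varepsilon}
\def\ka{\kappa}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\Ga{\Gamma}
\def\De{\Delta}
\def\La{\Lambda}
\def\Om{\Omega}

\theoremstyle{plain}
\newtheorem{Main}{Theorem}
\renewcommand{\theMain}{\Alph{Main}}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}

\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Def}[Thm]{Definition}

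\begin{document}

\title{Topological Collet-Eckmann maps on the Riemann sphere}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f$ be a topological Collet-Eckmann rational map of degree $d\geq 2$ whose Julia set is the whole sphere. We prove that $f$ is a Lebesgue density point of Collet-Eckmann maps in the full space of rational maps of degree $d$, and that the proportion of exceptional maps in the $\vep$-ball around $f$ lies between two powers of $\vep$. No condition is put on the derivatives along the critical orbits, on their recurrence or on the multiplicities. If $f$ is a slowly recurrent Collet-Eckmann map, we show that the proportion is $\vep^{2/(\ell-1)+o(1)}$, where $\ell$ is the largest local degree of $f$.
\end{abstract}

\maketitle

\section{Introduction}

M. Jakobson \cite{Ja} discovered that stochastic behaviour has positive probability in the real quadratic family, and M. Benedicks and L. Carleson \cite{BC1,BC2} obtained a set of positive measure on which the derivative grows exponentially along the critical orbit. For rational maps the corresponding theorems are due to M. Rees \cite{Re} and M. Aspenberg \cite{As1}. These results are proved by perturbing a suitable starting map, and two questions arise. How little expansion does the starting map need, and how many parameters are really lost?

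For interval maps, M. Tsujii \cite{Ts} started from slowly recurrent Collet-Eckmann maps, and B. Gao and W. Shen \cite{GaS} from maps satisfying a summability condition. On the sphere, Aspenberg \cite{As2} proved that a slowly recurrent Collet-Eckmann map with Julia set $\sph$ is a Lebesgue density point of Collet-Eckmann maps, both in non-degenerate real analytic families and among the maps with the same critical multiplicities. The case where multiple critical points split was left open. Aspenberg, M. Bylund and W. Cui treated maps with non-empty Fatou set in \cite{ABC1,ABC2}, and they indicate in \cite[Section 5.2]{ABC2} that slow recurrence can be removed from \cite{As2}. For simple critical points this has also been attributed to the thesis of Lefevre, which we have not seen.

The perturbation results in \cite{Ts,GaS,As2,ABC1,ABC2} compare space and parameter derivatives through the convergent series $\sum_n|Df^n(v)|^{-1}$, where $v$ is a critical value. So does the transversality theory of G. Levin \cite{Le}, on which the complex ones rest. Here we start from a class of maps for which this series need not converge, and we also estimate the size of the exceptional set.

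We write $\Crit(f)$ for the critical set, $J(f)$ for the Julia set and $\RR_d$ for the space of rational maps of degree $d\geq2$. Distances and derivatives are spherical.

\begin{Def}
Let $f\in\RR_d$ have $J(f)=\sph$. It is {\em Collet-Eckmann} (CE) if there are $C,\ga>0$ such that $|Df^n(f(c))|\geq Ce^{\ga n}$ for all $n\geq0$ and every critical point $c$ which is not eventually mapped to a critical point. We denote the set of these maps by $\CE$. The map is {\em slowly recurrent} if for each $\al>0$ there is $C>0$ with
\[
\dist(f^n(\Crit(f)),\Crit(f))\geq Ce^{-\al n}\quad\text{for all }n\geq1 .
\]
\end{Def}

\begin{Def}\label{def-tce}
A rational map $f$ is {\em topological Collet-Eckmann} (TCE) if there are $M,P,r>0$ with the following property. For each $z\in J(f)$ there are positive integers $n_1<n_2<\cdots$, with $n_j\leq Pj$, such that $f^{n_j}$ has degree at most $M$ on the component of $f^{-n_j}(B(f^{n_j}(z),r))$ containing $z$.
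\end{Def}

Every CE-map is TCE \cite{PR}, but not conversely \cite{PRS}. For instance, semi-hyperbolic maps \cite{CJY} are TCE, and one critical orbit of such a map may come so close to another critical point that $\liminf|Df^n(v)|=0$.

Let $f_a$ be a real analytic family with $f_0=f$, whose critical points $c_l(a)$ are analytic in $a$. Extend it to complex $a$, and put $\xi_{n,l}(a)=f_a^n(c_l(a))$ and $\D_\vep=\{a\in\C:|a|<\vep\}$. We say that the family has {\em finite order} if there is $K\geq1$ such that, for every $l$ and every small $\vep>0$,
\[
\diam\xi_{n,l}(\D_\vep)\geq 1/K\quad\text{for some }n\leq K\log(1/\vep).
\]
By Cauchy's estimates this holds if, for each $l$, the derivative of $\xi_{n,l}$ at $0$ of some fixed order grows exponentially in $n$. For the non-degenerate families of \cite{As2} the first derivative does so.

\begin{Main}\label{thmA}
Let $f\in\RR_d$ be a TCE-map with $J(f)=\sph$, and let $f_a$ be a real analytic family of finite order with $f_0=f$. Then there is $\ka>0$ such that, for all small $\vep>0$,
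\[
|\{a\in(-\vep,\vep): f_a\notin\CE\}|\leq\vep^{1+\ka}.
\]
\end{Main}

In the natural parameter spaces no hypothesis on the family is needed. Let $\La_f$ be the complex manifold of maps near $f$ which have a critical point of the same multiplicity near each critical point of $f$ (see \cite{Le}). Let $\La$ be either $\RR_d$ or $\La_f$, and fix holomorphic coordinates on $\La$ centred at $f$. In the ball of radius $\vep$, let $\NN(\vep)$ be the proportion of the volume occupied by maps not in $\CE$, and let $\Att(\vep)\leq\NN(\vep)$ be the proportion occupied by maps with an attracting cycle.

\begin{Main}\label{thmB}
Let $f\in\RR_d$ be any TCE-map with $J(f)=\sph$. Then $f$ is a Lebesgue density point of $\CE$, both in $\RR_d$ and in $\La_f$. More precisely, there are $\ka,\ka'>0$ such that
\[
\vep^{\ka'}\leq\Att(\vep)\leq\NN(\vep)\leq\vep^{\ka}\quad\text{for all small }\vep>0 .
\]
\end{Main}

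Multiple critical points, critical relations and flexible Latt\`es maps are all allowed. For the starting maps of \cite{As2} we find the exact exponent.

\begin{Main}\label{thmC}
Let $f\in\RR_d$ be a slowly recurrent CE-map with $J(f)=\sph$, and let $\ell$ be the largest local degree of $f$. Then, both in $\RR_d$ and in $\La_f$,
\[
\lim_{\vep\to0}\frac{\log\NN(\vep)}{\log\vep}=\lim_{\vep\to0}\frac{\log\Att(\vep)}{\log\vep}=\frac{2}{\ell-1}.
\]
\end{Main}

The proofs have two main new ingredients. The first is a transversality theorem which does not use summability (Proposition \ref{transv}). The second is a distortion estimate in the parameter which remains valid when the orbit passes through critical points (Lemma \ref{doubling}). The latter leads to a criterion, involving only finitely many iterates, for most maps in a family to be CE (Proposition \ref{criterion}).

Several ideas are borrowed. The summed recurrence condition in Section \ref{sec-ld} is of the kind used by Tsujii \cite{Ts}, and the counting of histories goes back to \cite{BC2}. Lemmas \ref{dpu} and \ref{persist} are finite time versions of results of M. Denker, F. Przytycki and M. Urba\'nski \cite{DPU} and of Przytycki and S. Rohde \cite{PR}. As in \cite{Le}, transversality is approached through Thurston's push-forward operator on quadratic differentials. For other comparisons of parameter and phase space at the large scale, made under transversality, see \cite{AGMV,JX}.

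\begin{Rem}
The sets involved are invariant under M\"obius conjugacy, so Theorems \ref{thmB} and \ref{thmC} also hold in any slice of $\La$ transverse to the conjugacy classes. Some hypothesis on the family is needed in Theorem \ref{thmA}, as a constant family at a TCE-map which is not CE shows. We do not know whether finite order can be dropped when $f$ is CE, and we do not determine the exact exponent for a general TCE-map.
\end{Rem}

\section{Some definitions}

From now on $f$ is a TCE-map with $J(f)=\sph$. All other maps $g$ lie in a fixed small compact neighbourhood of $f$ in $\RR_d$, on which $|Dg|\leq e^\Ga$ with $\Ga\geq1$. The distance between maps is the uniform distance. The spherical metric is $|dz|/(1+|z|^2)$, and computations near a point are made in a chart obtained by rotating that point to the origin. The letter $C$ denotes large constants which depend only on $f$ and on the constants given in the statement at hand, and $A\sim B$ means $A/C\leq B\leq CA$. A {\em pullback} of order $m$ of a disk is a component of its preimage under $g^m$.

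The {\em depth} of a point $y$, for the map $g$, is
\[
\phi(y)=\log^+\frac1{\dist(y,\Crit(g))}.
\]
We put $\phi^T(y)=\phi(y)$ if $\phi(y)>T$, and $\phi^T(y)=0$ otherwise. For an orbit $y_j=g^j(y_0)$ we write, unless otherwise stated,
\[
D_j=|Dg^j(y_0)|,\qquad A_m=\sum_{j<m}D_je^{\phi(y_j)} .
\]

\subsection{Elementary distortion estimates}
We have $|Dg(y)|\sim\prod_c\dist(y,c)$, with critical points counted with multiplicity. Hence $|Dg(y)|\geq e^{-2d\phi(y)}/C$, the logarithmic derivative of $Dg$ at $y$ is $O(e^{\phi(y)})$, and $g$ is injective on $B(y,e^{-\phi(y)}/C)$. Also, every critical point of another map $\tilde g$ is within $C\dist(g,\tilde g)^{1/2d}$ of $\Crit(g)$.

If $E\ni y$ is connected and has small diameter, then
\begin{equation}\label{onestep}
|Dg(y)|\diam E\leq\min\bigl(C,\,1+Ce^{\phi(y)}\diam E\bigr)\diam g(E).
\end{equation}
Indeed, in charts centred at $y$ and $g(y)$ we have $|g(w)|\sim|Dg(y)||w|\prod|1-w/w_i|$ with fewer than $d$ zeros $w_i$, and $E$ contains a point with $|w|\sim\diam E$ at which every factor is at least $1/C$. The other bound follows from the estimate of the logarithmic derivative.

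\begin{Lem}\label{dist}
Let $y_j$ be an orbit of $g$ with $D_m\neq0$, let $\tilde y_j$ be an orbit of $\tilde g$, and put
\[
\si=\dist(y_0,\tilde y_0)+\dist(g,\tilde g)\sum_{j=1}^mD_j^{-1}.
\]
If $\si A_m\leq1/C$, then $\dist(y_j,\tilde y_j)\leq2\si D_j$ for $j\leq m$. Moreover, $D\tilde g^j(\tilde y_0)/Dg^j(y_0)$ is uniformly close to $1$ for $j\leq m$ if both $\si A_m$ and $\dist(g,\tilde g)\sum_{j<m}|Dg(y_j)|^{-1}$ are small.
\end{Lem}

\begin{proof}
The distances $h_j=\dist(y_j,\tilde y_j)$ satisfy
\[
h_{j+1}\leq|Dg(y_j)|h_j(1+Ce^{\phi(y_j)}h_j)+\dist(g,\tilde g)
\]
as long as $e^{\phi(y_j)}h_j$ is small. Divide by $D_{j+1}$ and use induction. The second claim follows since $|D\tilde g(\tilde y_j)/Dg(y_j)-1|\leq Ce^{\phi(y_j)}h_j+C\dist(g,\tilde g)/|Dg(y_j)|$.
\end{proof}

Successive pullbacks of a disk are simply connected as long as they all have small diameter. We will use the following standard property of Blaschke products (cf. \cite{CJY,PR}).

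\begin{Lem}\label{blaschke}
Let $W$ be a simply connected domain of small diameter, and let $G:W\to B(x,r)$, with $r$ small, be holomorphic and proper of degree at most $M$. For $\si\leq3/4$, each component $W'$ of $G^{-1}(B(x,\si r))$ has hyperbolic diameter at most $C\si^{1/M}$ in $W$. In particular $\diam W'\leq C\si^{1/M}$, and $W\setminus\overline{W'}$ has modulus at least $1/C$.
\end{Lem}

\subsection{Shrinking up to a finite time}

\begin{Def}
Let $0<\chi\leq1/2$ and $0<n\leq\infty$. The map $g$ is {\em $(\chi,n)$-shrinking} if
\[
\diam E\leq e^{-\chi\min(m+t,\,n)}
\]
whenever $E$ is connected, $m\geq0$, $t\geq1/\chi$ and $g^m(E)$ lies in a closed disk of radius $e^{-t}$.
\end{Def}

The property is preserved when $\chi$ or $n$ is decreased, and it implies $(\chi/K,Kn)$-shrinking for $K\geq1$. By the main theorem of \cite{PRS}, TCE is equivalent to the existence of $r>0$ and $\la>1$ such that pullbacks of order $m\geq1$ of disks of radius $r$ centred on the Julia set have diameter at most $\la^{-m}$. For large $t$, a disk of radius $e^{-t}$ can be iterated $t/2\Ga$ times before it reaches size $r$. Hence $f$ is $(\chi,\infty)$-shrinking for some $\chi$. Conversely, the iterates of a $(\chi,\infty)$-shrinking map are nowhere equicontinuous, so its Julia set is $\sph$.

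\begin{Lem}\label{pseudo}
For each $\chi$ there is $\chi'\in(0,\chi)$ such that the following holds for large $n$. Let $g$ be $(\chi,n)$-shrinking, and let $z_0,\ldots,z_m$ be continuous maps from a connected space $X$ to $\sph$ with $\dist(g(z_j),z_{j+1})\leq e^{-n}$. If $z_m(X)$ lies in a closed disk of radius $e^{-t}$, $t\geq1/\chi'$, then $\diam z_0(X)\leq e^{-\chi'\min(m+t,n)}$. In particular, every map within $e^{-n}$ of $g$ is $(\chi',n)$-shrinking.
\end{Lem}

\begin{proof}
Put $k=\lfloor n/4\Ga\rfloor$. For $i\leq k$ we have $\dist(g^i(z_j),z_{j+i})\leq e^{-3n/4}$. So if $z_{j+i}(X)$ lies in a closed disk of radius $e^{-s}$, with $1+1/\chi\leq s\leq n/2$, then $\diam z_j(X)\leq e^{-\chi(i+s-1)}$. With $s=\min(t,n/2)$ this settles the case $m\leq k$. If $m>k$, go backwards in steps of length $k$. After each step the diameter is at most $e^{-\chi k}$, and after the remaining shorter step it is at most $e^{-\chi(\chi k-1)}$.
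\end{proof}

The next lemma is essentially in \cite{DPU}. We include the proof because we do not know in advance that our maps have no attracting cycles.

\begin{Lem}\label{dpu}
For each $r_1>0$ there is $Q$ with the following property. Suppose that no disk $B(c,r)$, with $c\in\Crit(g)$ and $e^{-t}<r\leq r_1$, is mapped into itself by an iterate of $g$. Then every orbit satisfies
\begin{equation}\label{dpu-eq}
\sum_{j<m}\min(\phi(y_j),t)\leq Qm+2dt .
\end{equation}
In particular, \eqref{dpu-eq} holds with $Q=Q(\chi)$ if $g$ is $(\chi,n)$-shrinking and $t\leq\chi n$.
\end{Lem}

\begin{proof}
Fix $c$, and put $k_j=\min(t,\log^+(1/\dist(y_j,c)))$. We claim that if $i<j$, and $k_l\leq k:=\min(k_i,k_j)$ for $i<l<j$, then
\begin{equation}\label{bridge}
k+\sum_{i<l<j}k_l\leq Q'(j-i),
\end{equation}
where $Q'$ is a large constant. Take a counterexample with $j-i$ minimal. For $i<p\leq j$, cut $[p,j]$ at the times where $k_l$ equals its running maximum. By minimality $\sum_{p\leq l<j}k_l\leq Q'(j-p)$. Thus $k+\sum_{i<l<p}k_l>Q'(p-i)$, and in particular $k>Q'$.

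Let $B=B(c,2e^{-k})\ni y_i$. Then $\diam g(B)\leq Ce^{-2k}$. As long as $g^{l-i}(B)$ has diameter at most $e^{-k}\leq e^{-k_l}$, the next iterate multiplies the diameter by at most $Ce^{-k_l}$. By induction, $\diam g^{p-i}(B)\leq e^{-k}(Ce^{-Q'})^{p-i}<e^{-k}$. Since $\dist(y_j,c)\leq e^{-k}$, we get $g^{j-i}(B)\subset B$, a contradiction.

Now cut $[0,m)$ at a time where $k_j$ is largest, and at the running maxima counted from both ends. Then \eqref{bridge} gives $\sum k_j\leq Q'm+t$, and we sum over $c$. For the last statement, note that a disk of radius at most $e^{-1/\chi}$ which is mapped into itself has diameter at most $e^{-\chi n}$.
\end{proof}

We will often use \eqref{dpu-eq} in the following form: among $Ct$ consecutive points of an orbit, only boundedly many have depth at least $t$.

\section{Expansion along orbits with few deep returns}

\begin{Lem}\label{hyptime}
Let $g$ be $(\chi,n)$-shrinking, let $t$ and $n$ be large, and let $m\leq n$. If
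\[
\phi(y_i)\leq\min\bigl(t+\chi(m-i)/2,\ \chi n/2\bigr)\quad\text{for }0\leq i<m,
\]
then $D_m/D_i\geq e^{\chi(m-i)-Ct}$ for $i\leq m$, and $A_m\leq e^{Ct}D_m$.
\end{Lem}

\begin{proof}
The pullback of $B(y_m,e^{-2t/\chi})$ containing $y_i$ has diameter at most $e^{-\min(\chi(m-i)+2t,\,\chi n)}$. So none of these pullbacks contains a critical point, and Schwarz' lemma for the inverse branch gives the first estimate. The second follows by summing a geometric series.
\end{proof}

\begin{Lem}\label{expansion}
Let $g$ be $(\chi,n)$-shrinking and let $C\leq T\leq n/C$. Then for every orbit and every $m$,
\[
\log D_m\geq\frac{\chi m}2-C\Bigl(T+\sum_{j<m}\phi^T(y_j)\Bigr).
\]
\end{Lem}

\begin{proof}
If no depth exceeds $T$, cut the orbit into pieces of length $\lfloor n\rfloor$ and a remainder. Lemma \ref{hyptime} gives $\log D_m\geq\chi m/2-CT$. In general, cut at the points of depth larger than $T$. Each such point $y_j$ costs at most $2d\phi(y_j)+CT\leq C\phi(y_j)$.
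\end{proof}

The next lemma extends the time during which a map is shrinking. It asks nothing of the first $N$ iterates of the critical points.

\begin{Lem}\label{persist}
Given $\chi$ and $\ga>0$ there is $\chi_1>0$ such that the following holds for all large integers $N$ and all integers $n\geq N$. If $g$ is $(\chi,N)$-shrinking and
\[
|Dg^m(g^N(c))|\geq e^{\ga m-N/\ga}\quad\text{for all }c\in\Crit(g),\ 0\leq m\leq n-N,
\]
then $g$ is $(\chi_1,n)$-shrinking.
\end{Lem}

\begin{proof}
We first find $r_0,\chi_2>0$ such that, if $E$ is connected and contains a critical point $c$, then
\begin{equation}\label{critshrink}
m\leq n,\quad\diam g^m(E)\leq r_0\quad\Longrightarrow\quad\diam E\leq e^{-\chi_2m}.
\end{equation}
Let $s$ be a large constant. If $r_0$ is small and $N$ is large, all the sets $g^j(E)$, $j\leq m$, have diameter at most $e^{-2s}$. Suppose that $m\geq KN$ with $K$ large, and apply \eqref{onestep} along the orbit of $c$ from time $N$ to time $m$. By Lemma \ref{dpu}, at most $Qm/s+2d$ steps have depth larger than $s$. These contribute a factor $C$ each, and the others a factor $1+Ce^{-s}$. Hence
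\[
\diam g^N(E)\leq Ce^{\ga m/2}e^{-\ga(m-N)+N/\ga}\leq \tfrac12e^{-N-\ga m/4}.
\]
The pullbacks of $B(g^N(c),e^{-N})$ along the orbit of $c$ have diameter at most $e^{-\chi N}$, so boundedly many of them contain a critical point. Now \eqref{critshrink} follows from Lemma \ref{blaschke}. For $m<KN$ it follows directly from $(\chi,N)$-shrinking.

If a small disk around a critical point is mapped into itself by an iterate, then all its images have diameter at most $r_0$, and by \eqref{critshrink} its diameter is at most $e^{-\chi_2n}$. So \eqref{dpu-eq} holds for all $t\leq\chi_2n$, with a constant $Q$ independent of $n$.

Let $y_j$ be any orbit and let $m\leq\chi_2n$. Let $V_i\supset V_i'$ be the pullbacks of order $i$ of $B(y_i,r_0/2)$ and $B(y_i,r_0/4)$ containing $y_0$. If $j<i\leq m$ and $g^j(V_i)$ contains a critical point, then $\phi(y_j)\geq\chi_2(i-j)$ by \eqref{critshrink}. The number of such pairs $(j,i)$ is at most $\sum_{j<m}\min(\phi(y_j)/\chi_2,m)\leq Cm$. Therefore, for at least half of the $i\leq m$, the degree of $g^i$ on $V_i$ is bounded and $V_i\setminus\overline{V_i'}$ has modulus at least $1/C$. By $(\chi,N)$-shrinking, $V_{i'}\subset V_i'$ for $i'\geq i+C$. Gr\"otzsch's inequality gives $\diam V_m\leq Ce^{-m/C}$.

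Finally, let $E\ni y_0$ be connected, let $m$ be arbitrary, and let $g^m(E)$ lie in a disk of radius $e^{-t}$ with $t$ large. Then $E\subset V_i$ for all $i\leq m+t/2\Ga$, and we take $i=\lfloor\min(m+t/2\Ga,\chi_2n)\rfloor$.
\end{proof}

\section{Transversality without summability}\label{sec-transv}

Fix $c\in\Crit(f)$ and put $x_j=f^j(c)$. A tangent vector $u$ to $\RR_d$ at $f$ assigns to each $z$ a tangent vector $u(z)$ at $f(z)$. For such a $u$, and for a vector field $Y$ on $\sph$, put
\[
L_n(u)=\sum_{j=1}^nDf^{n-j}(x_j)\,u(x_{j-1}),\qquad
\Theta_n(Y)=\sum_{j=1}^nDf^{n-j}(x_j)\,Y(x_j).
\]
Thus $L_n(u)$ is the derivative of the $n$th iterate of the critical point in the direction $u$. Let $\|L_n\|$ be the norm of $L_n$ on the tangent space of $\La_f$. Let $\|\Theta_n\|$ be the norm of $\Theta_n$ on Lipschitz vector fields, normed by the supremum plus the Lipschitz constant.

\begin{Prop}\label{transv}
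There is $\ga>0$ such that $\max_{n\leq N}\|L_n\|\geq e^{\ga N}$ for all large $N$.
\end{Prop}

We first prove this for Lipschitz perturbations. The difficulty is that different visits of the orbit to the same small disk may cancel each other.

\begin{Lem}\label{lip}
There is $\ga'>0$ such that $\max_{n\leq N}\|\Theta_n\|\geq e^{\ga' N}$ for all large $N$.
\end{Lem}

\begin{proof}
Let $f$ be $(\chi,\infty)$-shrinking and put $\ga=\chi/4$. Fix a small $\eta>0$ and a large integer $i_0$, and then a small $\be_0>0$. Below, $o(1)$ refers to $N\to\infty$.

{\em Step 1: a good piece of the orbit.} By Lemma \ref{dpu}, $\sum_{j=1}^N\min(\phi(x_j),N)\leq CN$. Put $\be_{k+1}=\be_k^6$. For some $\be=\be_k$ with $k\leq C/\eta$, the depths lying in $(\be^6N,\be N]$ add up to at most $\eta N$. At most $C/\be$ depths exceed $\be N$. Put $T=\be^6N$ and $M=\lfloor\be^2N\rfloor$. Cutting $[1,N]$ into blocks of length $2M$, we find a block on which $\sum\phi^T(x_j)\leq5\eta M$.

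By Lemma \ref{expansion}, the quantity $\log|Df^m|-\ga m$, computed at the first point of the block, attains its minimum over the block in the first half. Let $y$ be the point of the orbit reached at that time. Then
\begin{equation}\label{pliss}
D_m=|Df^m(y)|\geq e^{\ga m}\quad\text{for }0\leq m\leq M.
\end{equation}
At least $M/4$ integers $m\in[M/2,M]$ lie in none of the intervals $(i,i+2\phi^T(f^i(y))/\chi]$, $i\geq0$. For these $m$, Lemma \ref{hyptime} applies with $t=T$; call its constant $C_1$. Among them choose $m_1>\cdots>m_p$ with gaps at least $(2C_1+3)T/\chi$ and $p\geq\be^{-4}/C$. In the chart centred at $y$, put
\[
r_s=e^{-(C_1+1)T}/D_{m_s},\qquad B_s=\{|w|<r_s\}.
\]
Then $r_{s+1}\geq e^Tr_s$, $r_p\leq e^{-\ga M/2}$ and
\begin{equation}\label{gain}
r_{s+1}D_{m_s}\geq e^{2T}.
\end{equation}
By Lemma \ref{dist}, $Df^i=(1+o(1))Df^i(y)$ on $B_s$ for $i\leq m_s$.

{\em Step 2: an isolated first visit.} Let $J_s$ be the least $j\geq1$ with $x_j\in B_s$. Then $N-M\geq J_1\geq J_2\geq\cdots$, so $J_s-J_{s+1}>\be^3N$ for at most $\be^{-3}$ values of $s$. We claim that $0<J_s-J_{s+1}\leq\be^3N$ for at most two values of $s$.

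For such an $s$ put $k=J_s-J_{s+1}$, $w_s=x_{J_{s+1}}$, $b=f^k(0)$ and $\la=Df^k(0)$. We have $r_s\leq|w_s|<r_{s+1}$ and $|f^k(w_s)|<r_s$. Since $k/M$ is small, it follows that $|b|\leq e^{-\ga M/3}$, and that $f^k(w)=b+\la w(1+o(1))$ for $|w|\leq e^{-\ga M/3}$. As $|\la|\geq e^\ga$, we get $|b|\sim|\la||w_s|$. Let $s'$ be another such index, with data $k',b',\la'$. The identity $f^k(b')=f^{k'}(b)$ reads
\[
b+\la b'(1+o(1))=b'+\la'b(1+o(1)).
\]
Hence $|\la||b'|\sim|\la'||b|$, so $|w_s|\sim|w_{s'}|$ and $|s-s'|\leq1$. This proves the claim.

Since $p$ is much larger than $\be^{-3}+i_0$, there is $s\leq p-2$ such that $J_s=J_{s+1}=:J$ and none of the numbers $|f^i(0)|$, $i<i_0$, lies in $[r_s,r_{s+2}]$.

{\em Step 3: the vector field.} Let $Y=\psi(w)\,\partial/\partial w$, where $0\leq\psi\leq1$ is supported in $B_{s+1}$ and equals $1$ for $|w|\leq r_{s+1}/2$. We can take $Y$ of Lipschitz norm at most $C/r_{s+1}$. With $n=J+m_s\leq N$,
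\[
\Theta_n(Y)=Df^{m_s}(x_J)\sum_{i=0}^{m_s}Df^i(x_J)^{-1}Y(x_{J+i}).
\]
By \eqref{pliss}, the terms with $i\geq i_0$ add up to at most $Ce^{-\ga i_0}$. Let $I$ be the set of $i<i_0$ with $|f^i(0)|<r_s$. By the choice of $s$, we have $\psi(x_{J+i})=1$ for $i\in I$, and $\psi(x_{J+i})=0$ for the other $i<i_0$. If $I=\{0\}$, the terms with $i<i_0$ add up to $1$. Otherwise let $k$ be the least positive element of $I$. For $k\leq i<i_0$ the points $f^i(y)$ and $f^{i-k}(y)$ are within $e^{\Ga i_0}r_s$ of each other, so $i\in I$ if and only if $i-k\in I$. Thus $I$ consists of the multiples of $k$. With $\la=Df^k(0)$, the terms with $i<i_0$ add up to $\sum_{lk<i_0}\la^{-l}+o(1)$, and this geometric sum has modulus at least $(1-e^{-\ga})/2$.

For $i_0$ large we conclude that $|\Theta_n(Y)|\geq D_{m_s}/C$, so $\|\Theta_n\|\geq e^T$ by \eqref{gain}. Since $\be$ ranges over a finite set, the lemma follows.
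\end{proof}

Next we show that holomorphic perturbations are almost as effective as Lipschitz ones.

\begin{Lem}\label{holo}
If $f$ is not a flexible Latt\`es map, then $\|\Theta_n\|\leq Cn(1+\|L_n\|)$.
\end{Lem}

\begin{proof}
For a bounded Beltrami differential $\mu$, let $X_\mu$ be the continuous vector field with $\bar\partial X_\mu=\mu$ which vanishes at $0,1,\infty$, that is,
\[
X_\mu(x)=-\frac1\pi\int\frac{x(x-1)}{z(z-1)(z-x)}\,\mu(z)\,dA(z).
\]
Identify the tangent space at $x_n$ isometrically with $\C$. Then $\Theta_n(X_\mu)=\int q\mu$, where $q$ is a rational quadratic differential with poles in $Z=\{0,1,\infty,x_1,\ldots,x_n\}$. In the spherical metric,
\begin{equation}\label{q-bound}
|q(z)|\leq e^{C_2n}/\dist(z,Z)
\end{equation}
for a large constant $C_2$. We write $\|\cdot\|_1$ for the $L^1$-norm of quadratic differentials. It is not increased by the push-forward $f_*$.

Let $h_s$ and $\tilde h_s$ be the normalised quasiconformal maps with dilatations $s\mu$ and $sf^*\mu$. Then $h_s\circ f\circ\tilde h_s^{-1}$ is a holomorphic curve in $\La_f$. Its tangent at $s=0$ is $u=X_\mu\circ f-Df\cdot X_{f^*\mu}$, of norm at most $C\|\mu\|_\infty$. Since $Df(x_0)=0$,
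\[
L_n(u)=\Theta_n(X_\mu-X_{f^*\mu})+X_{f^*\mu}(x_n)=\int(q-f_*q)\mu+O(\|\mu\|_\infty).
\]
Consequently
\begin{equation}\label{almostinv}
\|q-f_*q\|_1\leq C(1+\|L_n\|).
\end{equation}

Put $\si=e^{-2C_2n}$. For every $z$, Definition \ref{def-tce} (with $r$ small) and shrinking give $k\leq Cn$ such that the pullback $V\ni z$ of order $k$ of $B(f^k(z),r)$ has diameter at most $\si^4$ and $f^k|V$ has bounded degree. In the chart centred at $z$, let $2\rho$ be the distance from $0$ to $\partial V$, and let $B_z=\{|w|<\rho\}$. By Koebe's theorem $B_z$ contains a hyperbolic ball of definite radius in $V$. So by Lemma \ref{blaschke}, the maps $F(w)=f^k(\rho w)$, $|w|<2$, belong to a compact family $\mathcal F$ of non-constant holomorphic maps, independent of $z$ and $n$.

There is no bounded $\mu\neq0$ with $f^*\mu=\mu$; see \cite{Ha}. Indeed, using the maps $F$ at a Lebesgue point of the line field $\mu/|\mu|$, one finds that this line field is holomorphic on an open set. A rational map preserving a line field which is holomorphic on an open subset of its Julia set is a flexible Latt\`es map \cite[Lemma 3.16]{Mc}. By the Hahn-Banach theorem the range of $1-f_*$ is therefore dense in $L^1$. Hence the averages
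\[
S_m=\frac1m\sum_{k<m}f_*^k
\]
tend to $0$, uniformly on compact subsets of $L^1$. The differentials $F_*(1_{\D_1}dw^2)$, $F\in\mathcal F$, form such a subset. To see that they depend continuously on $F$, approximate $1_{\D_1}$ in $L^1$ by continuous functions supported away from the critical points of the limit map.

Let $q_z$ be the differential supported on $B_z$ which is constant in the chart and agrees with $q$ at $z\notin Z$. Then $f_*^kq_z$ is a multiple of $F_*(1_{\D_1}dw^2)$. For $m=\lceil Cn\rceil$ with $C$ large, it follows that
\[
\|S_mq_z\|_1\leq\|S_mf_*^kq_z\|_1+\frac{2k}m\|q_z\|_1\leq\frac12\|q_z\|_1 .
\]
By Vitali's lemma there are disjoint disks $B_{z_i}$, with $\dist(z_i,Z)\geq\si$, such that the disks $5B_{z_i}$ cover $\{\dist(\cdot,Z)\geq\si\}$. By \eqref{q-bound}, the mass of $q$ in the $\si$-neighbourhood of $Z$ is $O(1)$, and by Cauchy's estimate $q$ varies by $O(1)$ on each $5B_{z_i}$. So $\tilde q=\sum q_{z_i}$ satisfies
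\[
\|\tilde q\|_1\geq\|q\|_1/C-C,\qquad\|q-\tilde q\|_1\leq\|q\|_1-\|\tilde q\|_1+C .
\]
Hence $\|S_mq\|_1\leq(1-1/C)\|q\|_1+C$. On the other hand, $\|q-S_mq\|_1\leq m\|q-f_*q\|_1$. Together with \eqref{almostinv} this gives $\|q\|_1\leq Cn(1+\|L_n\|)$.

A Lipschitz vector field of norm $1$ can be written as $X_\mu+H$, with $\|\mu\|_\infty\leq C$ and $H$ holomorphic of norm at most $C$. Since $H\circ f$ is tangent to $\La_f$ and $\Theta_n(H)=L_n(H\circ f)$, the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{transv}]
By the two lemmas, only flexible Latt\`es maps remain. Such a map is the quotient of a torus map $x\mapsto kx+b$, with $k\in\mathbb Z$ and $2b=0$, and its critical values are images of $2$-torsion points. On these points the torus map is either constant or $x\mapsto x+b$. So the orbit of $x_1$ has at most two points. It contains no critical point and ends in a repelling cycle. Choose a holomorphic vector field $H$ with $H(x_1)\neq0$ which vanishes at the other point, if there is one. Then $L_n(H\circ f)/Df^{n-1}(x_1)$ converges to $H(x_1)$ or to $H(x_1)/(1-\la^{-1})$, where $\la$ is the multiplier of the cycle.
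\end{proof}

\section{Distortion in the parameter}

In the following lemma the orbit may meet critical points, and the parameter derivative may vanish.

\begin{Lem}[Main Distortion Lemma]\label{doubling}
For each $\chi$ there is $\de>0$ such that the following holds for large $t$. Let $g_b$, $b\in\D_R$, be a holomorphic family and let $v:\D_R\to\sph$ be holomorphic. Suppose that $g_0$ is $(\chi,t)$-shrinking and that
\[
\dist(g_b,g_0)\leq e^{-t},\qquad\diam v(\D_R)\leq e^{-t}.
\]
Let $m\leq t/\chi$ and $\xi(b)=g_b^m(v(b))$. If $s\leq Re^{-t}$ and $\xi(\D_s)\subset B(\xi(0),\de e^{-t})$, then $\xi(\D_{2s})\subset B(\xi(0),e^{-t})$.
\end{Lem}

\begin{proof}
The constants in this proof do not depend on $\de$. Put $y_j=g_0^j(v(0))$ and $B=B(y_m,e^{-t})$. Let $\WW_j$ be the component of $\{(b,z)\in\D_R\times\sph:g_b^{m-j}(z)\in B\}$ containing $(0,y_j)$. By Lemma \ref{pseudo},
\begin{equation}\label{tube}
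\dist(z,y_j)\leq e^{-\chi't}\quad\text{for }(b,z)\in\WW_j.
\end{equation}
The map $(b,z)\mapsto(b,g_b(z))$ is proper from $\WW_j$ onto $\WW_{j+1}$. Its degree, computed over $b=0$, is $1$ unless $\phi(y_j)\geq\chi't/2$. By Lemma \ref{dpu} there are boundedly many such $j$. So the composition $\WW_0\to\D_R\times B$ has bounded degree.

Let $W_b$ be the fibre of $\WW_0$ over $b$; it is a union of pullbacks of $B$ under $g_b^m$. Identify $B$ with the unit disk by rescaling the chart. In the chart centred at $y_0$, put
\[
P_y(b)=\prod_{z\in W_b,\ g_b^m(z)=y}(v(b)-z),\qquad y\in\{0,1/2\},
\]
counting multiplicities. These functions are holomorphic and bounded by $1$ on all of $\D_R$, whether or not $v(b)\in W_b$. Each factor of $P_{1/2}(0)$ has modulus at least $e^{-\Ga m-t}/C$, so $|P_{1/2}(0)|\geq e^{-Ct}$. We claim that
\begin{align}
|P_0(b)|&\geq|P_{1/2}(b)|/C&&\text{if }v(b)\notin W_b,\label{outside}\\
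|P_0(b)|&\leq C|\xi(b)||P_{1/2}(b)|&&\text{if }v(b)\in W_b\text{ and }|\xi(b)|\leq1/4.\label{inside}
\end{align}

Let $W$ be a component of $W_b$ and $\psi:\D_1\to W$ a Riemann map, so that $G=g_b^m\circ\psi$ is a Blaschke product. By Lemma \ref{blaschke}, the $G$-preimages of $0$ and of $1/2$ can be matched in pairs at bounded hyperbolic distance. If $v(b)\notin W$, then $\log|\psi-v(b)|$ is Lipschitz in the hyperbolic metric by Koebe's theorem. So $W$ contributes comparable factors to $P_0$ and $P_{1/2}$. If $v(b)\in W$, take $\psi(0)=v(b)$. Now $\log|(\psi(w)-v(b))/w|$ is Lipschitz in the hyperbolic metric, and
\[
\prod_{G(w)=y}|w|=\Bigl|\frac{\xi(b)-y}{1-y\,\xi(b)}\Bigr| .
\]
This proves \eqref{outside} and \eqref{inside}.

The graph of $v$ over $\D_s$ lies in $\WW_0$, so $|P_0|\leq C\de|P_{1/2}|$ on $\D_s$. Consider the subharmonic function $U=\log\max(|P_0|/\de,|P_{1/2}|)$. Its maximum over $|b|=r$ is a convex function of $\log r$ with values in $[-Ct,t]$. Since $s\leq Re^{-t}$, its slope for $r\leq8s$ is bounded. Therefore
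\[
\sup_{\D_{8s}}\max(|P_0|/\de,|P_{1/2}|)\leq C\sup_{\D_s}|P_{1/2}|.
\]
By a normal family argument, there is a circle $|b|=r$, with $2s\leq r\leq4s$, on which $|P_{1/2}|\geq\sup_{\D_s}|P_{1/2}|/C$. On this circle $|P_0|\leq C\de|P_{1/2}|$. If $\de$ is small, \eqref{outside} shows that $v(b)\in W_b$ for $|b|=r$.

Thus on the circle $\xi(b)\in B$, and by \eqref{tube} we have $\dist(g_b^j(v(b)),y_j)\leq e^{-\chi't}$ for all $j\leq m$. The same bounds hold on $\D_r$, by induction on $j$. Indeed, the bound for $j$ keeps the next iterate in a bounded part of the chart at $y_{j+1}$, where the maximum principle applies. At $j=m$ the maximum principle gives $\xi(\D_r)\subset B$.
\end{proof}

\begin{Lem}\label{sublevel}
For each $\chi$ there is $\theta>0$ with the following property. In the setting of Lemma \ref{doubling}, let $s$ be the largest radius with $\xi(\D_s)\subset B(\xi(0),\de e^{-t})$, and suppose that $s\leq Re^{-t}$. Then for every $y\in\sph$,
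\[
\bigl|\{b\in(-s,s):\dist(\xi(b),y)\leq e^{-2t}\ \text{ or }\ s|\xi'(b)|\leq e^{-2t}\}\bigr|\leq e^{-\theta t}s .
\]
\end{Lem}

\begin{proof}
In the chart centred at $\xi(0)$, the function $h(w)=e^t\xi(sw)$ satisfies $h(0)=0$, $|h|\leq2$ on $\D_2$ and $\sup_{\D_1}|h|\geq\de$. So $h'$ and the functions $h-y$, $|y|\leq3$, belong to a compact family of non-zero holomorphic functions on $\D_2$. On $\D_1$ each of them is bounded below in modulus by $1/C$ times a monic polynomial of bounded degree. The set where it is at most $Ce^{-t}$ is therefore covered by boundedly many disks of radius $Ce^{-t/C}$.
\end{proof}

\section{Large deviations}\label{sec-ld}

This section is devoted to the following criterion.

\begin{Prop}\label{criterion}
For each $\chi_0$ there is $\ka>0$ such that the following holds for all large integers $N$. Let $g_a$, $|a|<1$, be a holomorphic family whose critical points are holomorphic functions $c_l(a)$. Put $\xi_{n,l}(a)=g_a^n(c_l(a))$, and let $0<\rho\leq e^{-\chi_0N}$. Suppose that
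\begin{itemize}
\item[i)] $g_0$ is $(\chi_0,N)$-shrinking, and $\dist(g_a,g_0)\leq e^{-\chi_0N}$ for all $a$;
\item[ii)] for each $l$ there is $n\leq N$ with $\diam\xi_{n,l}(\D_\rho)\geq\chi_0$.
\end{itemize}
Then $|\{a\in(-\rho,\rho):g_a\notin\CE\}|\leq e^{-\ka N}\rho$.
\end{Prop}

Put $\om=(-\rho,\rho)$. By Lemma \ref{pseudo} there is $\chi\leq\chi_0$ such that every $g_a$ is $(\chi,N)$-shrinking and
\begin{equation}\label{large}
\diam\xi_{n,l}(\D_\rho)\geq\chi\quad\text{for all }n\geq N\text{ and all }l.
\end{equation}
For $|a|\leq3/4$ we have $|\partial_ag_a|\leq Ce^{-\chi N}$, and so $|\xi_{n,l}'|\leq e^{\Ga n}$ for $n\geq1$. In particular $\rho\geq\chi e^{-\Ga N}/2$.

Let $\eta>0$ be small and put $T=\eta N$. The constants $\ga,\chi_1,K,C_1,H$ introduced below do not depend on $\eta$. We choose $\eta$ small compared with all of them, and finally $N$ large.

\begin{Def}
A parameter $a\in\om$ belongs to $\BB_{n,l}$ if
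\[
\sum_{N\leq j<m}\phi^T(\xi_{j,l}(a))\leq\eta m\quad\text{for all }N\leq m\leq n,
\]
where depths refer to $g_a$. We put $\BB_n=\bigcap_l\BB_{n,l}$.
\end{Def}

Put $\ga=\chi/4$. For $a\in\BB_n$, Lemma \ref{expansion} gives
\begin{equation}\label{growth}
|Dg_a^m(\xi_{N,l}(a))|\geq e^{\ga m-CT}\quad\text{for }0\leq m\leq n-N,
\end{equation}
with $C$ independent of $\eta$. By Lemma \ref{persist},
\begin{equation}\label{still}
g_a\text{ is $(\chi_1,n)$-shrinking for all }a\in\BB_n.
\end{equation}
Put $K=\lceil40\Ga/\ga\rceil$. Let $\Om$ be the set of $a\in\om$ such that, for every $l$,
\[
|\xi_{N,l}'(a)|\geq1\quad\text{and}\quad\phi(\xi_{n,l}(a))\leq T\ \text{ for }N\leq n\leq KN .
\]

\begin{Lem}[Start lemma]\label{start}
There is $\ka_1>0$ such that $|\om\setminus\Om|\leq e^{-\ka_1N}\rho$.
\end{Lem}

\begin{proof}
Fix $l$ and $n\in[N,KN]$. Over the unit disk the critical points move by at most $Ce^{-\chi N/2d}\leq e^{-T}$. For $a\in\om$, apply Lemma \ref{sublevel} to the family centred at $a$, with $R=1/2$, $v=c_l$, $m=n$, $t=T/3$, and with $\chi$ decreased in terms of $\eta/K$. By \eqref{large} the radius $s$ is at most $2\rho\leq e^{-T}$. Hence the parameters $b$ with $|\xi_{n,l}'(b)|<1$ or $\phi(\xi_{n,l}(b))>T$ occupy a proportion at most $Ce^{-\theta T/3}$ of $(a-s,a+s)$. Cover $\om$ by such intervals with bounded overlap, and sum over $n$ and $l$.
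\end{proof}

\begin{Lem}\label{deviation}
There is $\ka_2>0$ such that $|(\Om\cap\BB_n)\setminus\BB_{n+1,l}|\leq e^{-\ka_2n}\rho$ for all $n\geq KN$ and all $l$.
\end{Lem}

\begin{proof}
Let $a$ belong to this set. We drop the index $l$, and for $N\leq j\leq n$ we write
\[
\phi_j=\phi(\xi_j(a)),\quad t_j=\min(\phi^T(\xi_j(a)),\eta n),\quad D_j=|\xi_N'(a)|\,|Dg_a^{j-N}(\xi_N(a))|.
\]
Only $t_n$ can be affected by the truncation. We have $\eta n\leq\sum t_j\leq2\eta n$. If $t_j>0$, then $j>KN$ and $T\leq t_j\leq2\eta j$. By the chain rule and \eqref{growth},
\[
\xi_j'(a)=Dg_a^{j-N}(\xi_N(a))\bigl(\xi_N'(a)+O(e^{CT-\chi N})\bigr),
\]
so $|\xi_j'(a)|\geq D_j/2$.

{\em Step 1: selection of returns.} Let $H\geq2/\chi_1$ be a constant, fixed in Step 2. Order the indices with $t_j>0$ partially, by letting $i\preceq j$ if $t_i\leq t_j-|i-j|/H$. If $j$ is maximal, then
\begin{equation}\label{cone}
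\phi_i\leq t_j+(j-i)/H\quad\text{for }N\leq i<j.
\end{equation}
Go through the maximal indices in order of decreasing $t_j$, and select $j$ if $[j-Ht_j,j+Ht_j]$ is disjoint from the intervals already selected. For each $i$ with $t_i>0$ there is then a selected $j$ with $t_i\leq t_j$ and $|i-j|\leq3Ht_j$. By \eqref{still} and Lemma \ref{dpu}, the $t_i$ belonging to a given $j$ add up to at most $CHt_j$. Hence
\begin{equation}\label{total}
\sum_{j\text{ selected}}t_j\geq\frac{\eta n}{CH}.
\end{equation}

{\em Step 2: a parameter scale for each selected return.} Let $j$ be selected, put $t=t_j$, and let $j-Ht\leq i\leq j$. By \eqref{cone}, $\phi_k\leq2t+\chi_1(i-k)/2$ for $N\leq k<i$, and also $\phi_k\leq\eta n$. So \eqref{still} and Lemma \ref{hyptime} give
\begin{equation}\label{back}
D_i/D_k\geq e^{\chi_1(i-k)-C_1t}\ \ (N\leq k\leq i),\qquad\sum_{N\leq k<i}D_ke^{\phi_k}\leq e^{C_1t}D_i,
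\end{equation}
where $C_1$ depends only on $\chi_1$. We fix $H=(2C_1+6)/\chi_1$.

Put $R_i=e^{-(C_1+2)t}/D_i$. Since $i\geq j/2\geq KN/2$, \eqref{growth} gives
\begin{equation}\label{tiny}
1/D_i\leq e^{-\ga j/4}\leq\min(e^{-10\Ga N},e^{-4dt}).
\end{equation}
By Cauchy's estimate for $\xi_N''$, we have $|\xi_N'(b)|\leq2D_N$ for $|b-a|<R_i$. Lemma \ref{dist}, together with \eqref{growth} and \eqref{back}, now shows that
\begin{equation}\label{small}
\dist(\xi_i(b),\xi_i(a))\leq6e^{-2t}\quad\text{for }|b-a|<R_i.
\end{equation}

Apply Lemma \ref{sublevel} to the family centred at $a$, with $t/3$ in place of $t$, with $\chi=1/3H$, and with
\[
i=j-\lfloor Ht\rfloor,\qquad v=\xi_i,\qquad R=R_i,\qquad m=j-i.
\]
Let $s_j$ be the radius in that lemma. Since $|\xi_j'(a)|\geq D_j/2$, we have $s_j\leq1/D_j$, and $1/D_j\leq R_ie^{-t}$ by \eqref{back}. So the lemma applies. By \eqref{small} for the index $j$, also $s_j\geq R_j$. With a new $\theta>0$, we obtain
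\begin{equation}\label{porous}
|\{b\in\R:|b-a|<s_j,\ \dist(\xi_j(b),\Crit(g_a))\leq e^{-2t_j/3}\}|\leq e^{-\theta t_j}s_j.
\end{equation}
By Lemma \ref{doubling}, $|\xi_j'(b)|\leq1/s_j$ for $|b-a|<s_j$. If $j<j'$ are both selected, then $j'-j\geq H(t_j+t_{j'})$, and \eqref{back} for $j'$ gives
\begin{equation}\label{separated}
s_{j'}\leq1/D_{j'}\leq e^{-(2C_1+6)t_j}/D_j\leq e^{-4t_j}s_j.
\end{equation}

{\em Step 3: histories.} The {\em history} of $a$ is the list of triples
\[
(j,\tau,k)=(j,\lfloor t_j\rfloor,\lceil-\log s_j\rceil),\qquad j\text{ selected}.
\]
It has at most $2\eta n/T=2n/N$ entries. It is determined by three sets of integers in $[0,2\Ga n]$, namely the $j$'s, the $k$'s and the partial sums of the $\tau$'s. So there are at most $\exp(Cn(\log N)/N)$ histories.

Let $E$ be the set of parameters with a given history, and let $E[k]$ be its $e^{-k}$-neighbourhood in $\R$. We claim that for each triple of the history,
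\begin{equation}\label{step}
|E[k+\tau]|\leq Ce^{-\theta\tau}|E[k]|.
\end{equation}
Take a maximal $e^{-k}/4$-separated subset of $E$. It has at most $Ce^k|E[k]|$ points. Any $b\in E[k+\tau]$ is within $e^{-k-\tau}$ of some $a'\in E$, which is within $e^{-k}/4$ of a point $a$ of this subset. Then $\xi_j(b)$ is within $e^{-\tau}$ of $\xi_j(a')$, which is within $e^{-\tau}$ of $\Crit(g_{a'})$. By \eqref{tiny}, this set is within $e^{-\tau}$ of $\Crit(g_a)$. Thus $b$ lies in the set \eqref{porous} for $a$, and \eqref{step} follows.

By \eqref{separated}, consecutive triples satisfy $k'\geq k+\tau$, so the inequalities \eqref{step} can be multiplied. For the first triple $e^{-k}\leq\rho$, so $|E[k]|\leq4\rho$. Since each $\tau$ is large, \eqref{total} gives $|E|\leq4\rho\exp(-\theta\eta n/CH)$. For large $N$ this outweighs the number of histories.
\end{proof}

\begin{proof}[Proof of Proposition \ref{criterion}]
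We have $\Om\subset\BB_{KN}$. By the last two lemmas, all $a\in\om$ outside a set of measure $e^{-\ka N}\rho$ belong to every $\BB_n$. For these parameters $g_a$ is $(\chi_1,\infty)$-shrinking by \eqref{still}, so $J(g_a)=\sph$. The CE-condition follows from \eqref{growth}.
\end{proof}

\section{Bound and free periods in the slowly recurrent case}\label{sec-slow}

In this section $f$ is as in Theorem \ref{thmC}. We put $\De=\log(1/\vep)$ and follow the critical orbits up to time $N=\lceil\De^2\rceil$, deleting as few parameters as possible. After that time, Proposition \ref{criterion} deletes less than any power of $\vep$.

For a critical point $c$, in the notation of Section \ref{sec-transv}, put
\[
L(u)=\sum_{j\geq1}Df^{j-1}(x_1)^{-1}u(x_{j-1}).
\]
This functional, studied in \cite{Le}, does not vanish identically on the tangent space of $\La_f$. Otherwise we would have $L_n(u)=-\sum_{j>n}Df^{j-n}(x_n)^{-1}u(x_{j-1})$ there. By slow recurrence and Lemma \ref{hyptime}, $|Df^{j-n}(x_n)|\geq e^{\chi(j-n)-o(j)}$. So $\|L_n\|\leq e^{o(n)}$, contrary to Proposition \ref{transv}.

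Write $f_a$ for the map in $\La$ with coordinate vector $a$. Fix a unit vector $u$ with $L(u)\neq0$ for every critical point. If $\La=\RR_d$, we also require that the line $\C u$ is not contained in the locus of maps with a multiple critical point. Fix $a\perp u$ with $|a|\leq\vep$, and put
\[
g_\zeta=f_{a+\zeta u},\qquad|\zeta|\leq3\vep .
\]
By Weierstrass' preparation theorem, the critical points of $g_\zeta$ are locally holomorphic in $\zeta$ outside a bounded number of points, which we call branch points. All estimates below are uniform in $a$.

Let $g$ be any map within $C\vep$ of $f$. By Lemma \ref{pseudo} it is $(\chi,\De)$-shrinking for a fixed $\chi$. Its critical points are within $C\vep^{1/(\ell-1)}$ of those of $f$, and its critical values are within $C\vep$ of those of $f$. Fix a small $\eta>0$ and put
\[
\de=\eta^2,\qquad r_*=\vep^{1/(\ell-1)-\eta},\qquad r(y)=\dist(y,\Crit(f)).
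\]
The constants $C$ do not depend on $\eta$, and $o(1)$ refers to $\vep\to0$. If $r(y)\geq r_*/2$, then $\dist(y,\Crit(g))\sim r(y)$ and $|Dg(y)|\sim|Df(y)|$. We call $y$ a {\em return} if $r(y)\leq\vep^\eta$.

\begin{Lem}[Bound period]\label{bound}
Let $v$ be a critical value of $f$, let $\vep\leq\si\leq\vep^\eta$, and let $p$ be the least integer with $|Df^p(v)|\geq\vep^\de/\si$. Then $p\leq C\De$. If $\dist(y,v)\leq C\si$, then
\[
r(g^i(y))\geq\vep^{o(1)}\quad\text{and}\quad Dg^i(y)=(1+o(1))Df^i(v)\quad\text{for }0\leq i\leq p.
\]
\end{Lem}

\begin{proof}
The CE-condition bounds $p$ and $\sum|Df^i(v)|^{-1}$. By slow recurrence $r(f^i(v))\geq\vep^{o(1)}$ for $i\leq p$, so $\si A_p\leq\vep^{\de-o(1)}$ along the orbit of $v$. Now use Lemma \ref{dist}.
\end{proof}

\begin{Lem}[Free period]\label{free}
If $g^m(y)$ is the first return among the points $g^i(y)$, $i\geq0$, then $|Dg^m(y)|\geq\vep^\de e^{\chi m/2}/C$.
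\end{Lem}

\begin{proof}
Let first $m\leq\De$. Suppose that the pullback of order $i\geq1$ of $B(g^m(y),\vep^\de)$ along the orbit contains a critical point $c'$ of $g$. Then $r(g^i(c'))\leq2\vep^\de$. If $i\leq\De/2\Ga$, then $g^i(c')$ is within $C\sqrt\vep$ of $f^i(\Crit(f))$, which contradicts slow recurrence. If $i>\De/2\Ga$, the pullback has diameter at most $\vep^{\chi/2\Ga}$, and then $g^{m-i}(y)$ is a return. So the pullbacks are univalent, and $|Dg^m(y)|\geq\vep^\de e^{\chi m}/C$.

If $m>\De$, use this for the last $\lfloor\De\rfloor$ iterates, and Lemma \ref{expansion} with $T=2\eta\De$ for the others. The loss $\vep^{C\eta}$ is absorbed by $e^{\chi\De/2}$.
\end{proof}

For a critical point $c'$ of $g=g_\zeta$, we now write $\xi_j=g^j(c')$, $r_j=r(\xi_j)$ and $D_j=|Dg^{j-1}(\xi_1)|$. A time $j\geq1$ is called a return if $\xi_j$ is one.

\begin{Lem}\label{slowgrowth}
There is $\ga=\ga(\eta)>0$ such that the following holds if $r_j\geq r_*/2$ for $1\leq j<n$.
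\begin{itemize}
\item[i)] If $k\leq n$ is a return and $1\leq j<k$, then $D_k\geq\vep^{\eta/2-1}$ and $D_k\geq\vep^{2\de}D_j$. If $j$ is also a return, then $D_k\geq\vep^{-\eta/2}D_j$.
\item[ii)] For $1\leq k\leq n$ we have $D_k\geq e^{\ga k}/C$. From the end of the first bound period on, $d\xi_k/d\zeta=(L(u)+o(1))Dg^{k-1}(\xi_1)$.
\end{itemize}
\end{Lem}

\begin{proof}
The orbit starts with a bound period with $\si=\vep$. By the last two lemmas, at the first return $k$ we have
\[
D_k\geq\vep^{2\de-1}e^{\chi(k-p)/2}/C\geq\vep^{\eta/2-1}e^{\ga k},
\]
if $\ga$ is a small multiple of $\eta$. A return $j$ near a critical point of local degree $\ell'$ starts a bound period with $\si=\max(r_j^{\ell'},\vep)$. Since $r_j^{\ell'-1}/\si\geq\vep^{-\eta}/C$, at the end of this period the derivative is at least $\vep^{\de-\eta}D_j/C$. At the next return $k$ we get
\[
D_k/D_j\geq\vep^{2\de-\eta}e^{\chi(k-j-p)/2}/C\geq\vep^{-\eta/2}e^{\ga(k-j)} .
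\]
With Lemma \ref{free} this proves i), and shows that $D_j\geq\vep^{\eta/2-1}e^{\ga j}$ at every return.

During the bound period following a return $j$, we have $D_k\geq D_jr_*^{\ell-1}e^{\ga(k-j)}/C\geq\vep^{-\eta/3}e^{\ga k}$. During free periods, Lemma \ref{expansion} gives $D_k\geq\vep^{C\eta-1}e^{\ga k}$. This proves the first part of ii), and shows that the sum of $1/D_k$ after the first bound period is $o(1)$. Finally,
\[
\frac{d\xi_k}{d\zeta}=Dg^{k-1}(\xi_1)\sum_{j=1}^kDg^{j-1}(\xi_1)^{-1}\,\partial_\zeta g(\xi_{j-1}),
\]
and the sum over the first bound period tends to $L(u)$ by dominated convergence.
\end{proof}

\begin{Lem}\label{slowmeasure}
The set of $|\zeta|\leq\vep$ for which some critical point has $r_n<r_*$ for some $1\leq n\leq N$ has area at most $\vep^{2-7\eta}r_*^2$.
\end{Lem}

\begin{proof}
Let $X_n(r)$ be the set of $|\zeta|\leq(2-n/N)\vep$ for which some critical point satisfies
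\[
r_n\leq r,\qquad r_j\geq(1+n/N)r_*/2\quad\text{for }1\leq j<n.
\]
It suffices to prove, by induction on $n\leq N$, that
\begin{equation}\label{marginal}
\area X_n(r)\leq\vep^{2-6\eta}r^2\quad\text{for all }r>0.
\end{equation}
This is trivial for $r\geq\vep^{2\eta}$. So let $r<\vep^{2\eta}$, and consider $\zeta\in X_n(r)$ with a critical point as above. Then $n$ is a return. Let $s$ be the largest integer power of $2$ with
\[
s\leq N^{-3}\min\Bigl(\vep,\ \min_{1\leq j<n}r_j/D_j\Bigr).
\]
Continue the critical point along a segment of length at most $2s$ starting at $\zeta$. The critical value moves by at most $Cs$. By Lemmas \ref{dist} and \ref{slowgrowth}, each $r_j$, $j<n$, changes by a factor $1+O(N^{-3})$, and $d\xi_n/d\zeta$ changes by a factor $1+o(1)$. Here we used that $Ns/r_*^{\ell-1}=o(1)$.

If the minimum defining $s$ is attained at a return $j$, we say that $\zeta$ has type $(s,j,z)$, where $z$ is the power of $2$ with $z\leq r_j<2z$. Otherwise it has type $(s)$. There are at most $CN^3$ types. By Lemma \ref{slowgrowth} i) we have $sD_n\geq w$, where
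\[
w=\tfrac12N^{-3}\vep^{-\eta/2}z\ \text{ for type }(s,j,z),\qquad w=\vep^{2\eta}\ \text{ for type }(s).
\]

Fix a type, and a dyadic square $S$ of side $s$ containing a parameter of this type. Vertical lines through the branch points cut $S$ into boundedly many rectangles, inside which the critical points are holomorphic. Consider a rectangle and a critical point which realises the type somewhere in it. For this critical point $d\xi_n/d\zeta$ is almost constant on the rectangle, of modulus at least $w/Cs$. Hence the parameters of the given type occupy a proportion at most $C(r/w)^2$ of $S$.

For type $(s)$ the squares have total area at most $C\vep^2$, so the type contributes at most $C\vep^{2-4\eta}r^2$. For type $(s,j,z)$ the squares lie in $X_j(4z)$. By induction this type contributes at most
\[
C(r/w)^2\vep^{2-6\eta}z^2\leq CN^6\vep^{2-5\eta}r^2.
\]
Since $N=\vep^{-o(1)}$, summing over the types gives \eqref{marginal}.
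\end{proof}

\section{Conclusion and proofs of the main theorems}

We keep the notation $\De=\log(1/\vep)$. The lower bounds will come from the following lemma.

\begin{Lem}\label{closing}
Let $\de>0$ be small, and then $\vep$ small. Let a Riemann surface $\Sigma$ parameterise holomorphically maps $g$ within $C\vep$ of $f$, together with a critical point $c'$ near $c\in\Crit(f)$. Suppose that $\xi_n=g^n(c')$ maps $\Sigma$ properly onto a disk $B$ of radius $\vep^{2\de}$. Then $g^{n+m}(c')=c'$ at some point of $\Sigma$, for some $m\leq C\de\De$ with $C$ independent of $\de$.
\end{Lem}

\begin{proof}
Fix a small $r_0>0$. By shrinking, the image of $\frac12B$ under $C\de\De$ iterates of $f$ contains a disk of radius $r_0$. Since $J(f)=\sph$, it covers the sphere after boundedly many further iterates. So for a suitable $m\leq C\de\De$, some pullback $B'$ of $B(c,r_0)$ under $f^m$ meets $\frac12B$ and has diameter less than $\vep^{2\de}/4$. Then $f^m\circ\xi_n$ maps the relatively compact set $\xi_n^{-1}(B')$ properly onto $B(c,r_0)$. Moreover $\dist(g^m,f^m)\leq C\vep e^{\Ga m}=o(1)$ and $\dist(c',c)=o(1)$. The lemma follows from Rouch\'e's theorem.
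\end{proof}

\begin{proof}[Proof of Theorem \ref{thmA}]
Apply Proposition \ref{criterion} to $g_b=f_{\sqrt\vep\,b}$, with $\rho=\sqrt\vep$ and $N=\lceil K\De\rceil$, where $K$ comes from the definition of finite order.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmB}]
By Proposition \ref{transv} there is $N\sim\De$ such that each critical point has $\|L_n\|\geq\vep^{-2}$ for some $n\leq N$. Consider the unit vectors $u$ in the coordinate space of $\La$. We discard those for which one of these $|L_n(u)|$ is less than $1/\vep$. They have measure $O(\vep^2)$.

If $\La=\RR_d$, let $P$ be a holomorphic function near $0$, not identically zero, which vanishes at the maps with a multiple critical point. Let $P_k$ be its lowest order homogeneous part. We also discard the $u$ with $|P_k(u)|\leq\vep^{1/4}$, which have measure at most $\vep^{1/C}$. For the remaining $u$ we have $P(\zeta u)\neq0$ when $0<|\zeta|<\sqrt\vep$.

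Put $\nu=(2d-2)!$. For both choices of $\La$, the critical points of
\[
g_b=f_{\sqrt\vep\,b^\nu u},\qquad|b|<1,
\]
are holomorphic in $b$. The motion of a critical point does not contribute to the derivative of its critical value, so
\[
\xi_n(b)=x_n+\sqrt\vep\,L_n(u)b^\nu+O(b^{\nu+1}).
\]
With $\rho=\vep^{1/2\nu}$, Cauchy's estimate gives $\diam\xi_n(\D_\rho)\geq1/2$. So Proposition \ref{criterion} applies, with constants independent of $u$ and $\vep$. The $b\in(0,\rho)$ with $g_b\notin\CE$ therefore form a proportion at most $\vep^{1/C}$. Integration in polar coordinates gives $\NN(\vep)\leq\vep^\ka$.

For the lower bound, take a holomorphic disk of radius $\vep/2$ in $\La_f$, centred at $f$, with a unit tangent vector $u$ such that $|L_n(u)|\geq\vep^{-2}$. By Bloch's theorem for meromorphic functions, $\xi_n$ maps a subdomain univalently onto a disk of definite radius. Lemma \ref{closing} gives a map $g$ in this subdomain with a critical point $c'$ of period at most $k=\lceil C\De\rceil$. The return map sends $B(c',e^{-2\Ga k})$ into $B(c',Ce^{-3\Ga k})$, and so does the same iterate of any map within $e^{-4\Ga k}$ of $g$. All these maps have an attracting cycle. Hence $\Att(\vep)\geq\vep^{\ka'}$.
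\end{proof}

\begin{proof}[Proof of Theorem \ref{thmC}]
We use the notation of Section \ref{sec-slow}, so that $N=\lceil\De^2\rceil$. Put $\rho=e^{-\ga N/3}$, with $\ga$ from Lemma \ref{slowgrowth}. From the disk $|\zeta|\leq\vep$, delete the set of Lemma \ref{slowmeasure} and the $\rho$-neighbourhood of the branch points.

Let $\zeta$ be a remaining parameter. By Lemma \ref{slowgrowth} ii), we can apply Lemma \ref{persist} with $\lfloor\De\rfloor$ and $N$ in place of $N$ and $n$. So $g_\zeta$ is $(\chi_1,N)$-shrinking, with $\chi_1$ depending on $\eta$ but not on $\vep$. Also $|d\xi_N/d\zeta|\geq\rho^{-2}$ for every critical point. Hence Proposition \ref{criterion} applies to $b\mapsto g_{\zeta+\rho b}$. On the horizontal segment of length $2\rho^2$ centred at $\zeta$, the maps not in $\CE$ form a proportion at most $e^{-\ka N}$. On each horizontal line we cover the remaining parameters by such segments with bounded overlap. Both $\rho$ and $e^{-\ka N}$ are smaller than any power of $\vep$, so Fubini's theorem gives
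\begin{equation}\label{upper}
\NN(\vep)\leq C\vep^{-7\eta}r_*^2=C\vep^{2/(\ell-1)-9\eta}.
\end{equation}

For the lower bound, let $c$ have local degree $\ell$. Let $p$ be the bound period of $x_1=f(c)$ for $\si=\vep$, and put $n=p+1$. Then $\la=Df^p(x_1)$ has modulus $\sim\vep^{\de-1}$. As in the proof of Lemma \ref{slowgrowth}, the differential of $\xi_n$ in the parameter is $\la(L+o(1))$ on the $\vep$-ball, for every critical point near $c$. Integrating along rays, we get
\[
\xi_n=x_n+\la\bigl(L(a+\zeta u)+o(\vep)\bigr).
\]
Let $|a|\leq\vep/C$, and consider the branched cover of $|\zeta|<\vep/2$ on which a critical point near $c$ is holomorphic. On the boundary, $\xi_n$ is at distance at least $\vep^\de/C$ from $x_n$. By Rouch\'e's theorem it takes the value $x_n$ inside. So Lemma \ref{closing} gives $|\zeta_0|<\vep/2$ and $m\leq C\de\De$ such that $g_{\zeta_0}^{n+m}(c')=c'$ for a critical point $c'$ of $g_{\zeta_0}$ near $c$.

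Let $C_3$ be a large constant, and put $h=\vep^{1/(\ell-1)+C_3\de}$. Counting multiplicity, $\ell-1$ critical points of $g_{\zeta_0}$ lie within $C\vep^{1/(\ell-1)}$ of $c'$. Hence on $B(c',h)$ we have
\[
|Dg_{\zeta_0}|\leq Ch\,\vep^{(\ell-2)/(\ell-1)}=C\vep^{1+C_3\de}.
\]
If $|\zeta-\zeta_0|\leq h\vep^{1+C_3\de}$, then $g_\zeta(B(c',h))$ lies within $Ch\vep^{1+C_3\de}$ of $g_{\zeta_0}(c')$. By Lemma \ref{dist} the next $p$ iterates multiply this bound by at most $C|\la|$. The last $m$ iterates multiply it by at most $Ce^{\Ga m}\leq\vep^{-C\de}$. For $C_3$ large, $g_\zeta^{n+m}$ therefore maps $B(c',h)$ into $B(c',h/2)$, and $g_\zeta$ has an attracting cycle. Integrating over $a$, we obtain
\begin{equation}\label{lower}
\Att(\vep)\geq\vep^{2/(\ell-1)+4C_3\de}/C.
\end{equation}
Since $\Att\leq\NN$, and $\eta$ and $\de=\eta^2$ are arbitrarily small, \eqref{upper} and \eqref{lower} prove the theorem.
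\end{proof}

\end{document}
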